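# A short proof of Dehaye's theorems on averages over the orthogonal and symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehaye's ratio theorem says that inserting an irreducible character into the average of a multiplicative class function over $\mathrm{Sp}(2n)$, $\mathrm{SO}(2n+1)$ or $\mathrm{SO}(2n)$ asymptotically multiplies the average by a Schur function. We derive it from Weyl's formulas by one elementary Fourier inequality and a column reduction. The proof treats the three families together, weakens the hypothesis, and gives an error bound. The case in which the inequality has no error term gives the Diaconis–Shahshahani moment formula, in Dehaye's matching form and in the full Hughes–Rudnick range.

## 1. Results and earlier work

Let $G$ be one of the following compact groups, with $n\ge1$, and let $\mathbb E$ denote its Haar average.

| $G$ | $a$ | $\eta$ | $\epsilon$ | $N=2n+2a$ |
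|---|---|---|---|---|
| $\mathrm{Sp}(2n)$ | $1$ | $-1$ | $1$ | $2n+2$ |
| $\mathrm{SO}(2n+1)$ | $1/2$ | $-1$ | $0$ | $2n+1$ |
| $\mathrm{SO}(2n)$ | $0$ | $+1$ | $0$ | $2n$ |

Let $c(z)=\sum_{r\ge1}c_rz^r$ have complex coefficients and be a uniform limit of polynomials on $|z|\le1$. This holds under Dehaye's Condition (A), which is $\sum|c_r|<\infty$. Put
$$
H(z)=\exp c(z)=\sum_{r\ge0}h_rz^r,\qquad q=1/H,\qquad \Phi(g)=\exp\operatorname{tr}c(g).
$$
Under (A), $\Phi(g)=\exp\sum_r c_r\operatorname{tr}(g^r)$. This is Dehaye's $\Phi_{n,f}$ without the factor $\exp(nc_0)$, which cancels in ratios.

The function $q=\exp(-c)$ is also a uniform limit of polynomials. Hence the numbers
$$
\delta_m=\|H\|_\infty\,\inf\{\|q-w\|_\infty:\ w\in\mathbb C[z],\ \deg w<2m+2a\}
$$
decrease to $0$. All norms are taken on the unit circle.

For a partition $\gamma$ with $\ell$ parts, let $\chi_\gamma$ be the irreducible character of $G$ with highest weight $\gamma$. Put
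$$
s_\gamma=\det(h_{\gamma_i-i+j})_{i,j=1}^{\ell},\qquad h_r=0\ \text{ for } r<0.
$$
This is the Schur function, in Jacobi–Trudi form, with the power sums specialized to $p_r=rc_r$ [Ma, I.2–I.3]. It is the number $R(\gamma,(c_i))$ of [De].

**Theorem 1 (the ratio theorem).** *Fix $c$ and $\gamma$. In each of the three families, $\mathbb E[\Phi]\ne0$ for all large $n$, and*
$$
\frac{\mathbb E[\chi_\gamma\Phi]}{\mathbb E[\Phi]}=s_\gamma+O(\delta_{n-\ell}),
$$
*with an implied constant depending only on $c$ and $\gamma$. In particular, the ratio tends to $s_\gamma$.*

**Theorem 2 (moments of traces).** *Let $\lambda$ be a partition of $k<N$. Let $M(\lambda)$ be the number of perfect matchings of $k$ points preserved by a given permutation of cycle type $\lambda$. Then*
$$
\mathbb E\prod_i\operatorname{tr}(g^{\lambda_i})=\operatorname{sgn}(\lambda)^\epsilon M(\lambda).
$$

These contain the two main theorems of [De]. There, Theorem 1 is stated under (A) and without a rate, and Theorem 2 is stated for $k\le n$.

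### Earlier proofs

**The ratio theorem.** Dehaye first computes twisted moments of traces. He uses Frobenius's formula, Littlewood's branching rules, and the decomposition of a representation induced from the hyperoctahedral group. He then expands $\Phi$ and takes the limit term by term.

Under (A) alone, that last step needs more justification than the arXiv version gives. The termwise limit for $\mathbb E[\Phi]$ is the expansion of $\exp\sum_r(rc_r^2/2\pm c_{2r})$. It diverges if $c_{4^j}=2^{-j}$ and all other coefficients vanish.

García-García and Tierz [GT] write the averages as Toeplitz±Hankel minors. They obtain large-$n$ results, also with two characters, through Gessel-type Schur function series.

The unitary analogue is due to Bump and Diaconis [BD], and Tracy and Widom [TW] treat it by Wiener–Hopf factorization. Petrov [Pe] recently gave a Fredholm determinant formula for the unitary minors.

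**The moment formula.** Diaconis and Shahshahani [DS] used Ram's work on Brauer algebra characters. The range $k<N$ is due to Hughes and Rudnick [HR], who used cumulant expansions. Other proofs use:

- the first fundamental theorems of invariant theory (Stolz [St]);
- recursions obtained by integration by parts on the group (Pastur and Vasilchuk [PV]);
- the Basor–Ehrhardt Fredholm determinant identities (Courteaut and Johansson [CJ]);
- Katz–Sarnak equidistribution, for $\mathrm{Sp}(2n)$ (Entin and Pirani [EP], who also find the corrections for $k\le4n+1$).

### What is new

The main contribution is the proof. Its only non-elementary inputs are Weyl's integration formula and Weyl's character formula, and the latter is the definition of $\chi_\gamma$ in [De]. Theorem 2 needs only the integration formula.

We use no branching rules, symmetric group or Brauer characters, invariant theory, Cauchy identities, Fredholm determinants or Szegő limit theorem. Theorem 1 is proved without computing any moment, and the only limit in $n$ is taken in a determinant of fixed size. This is what gives the weaker hypothesis, the nonvanishing of the denominator and the rate, none of which is in [De]. The statement of Theorem 2 is not new.

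The ingredients have classical sources:

- The lemma in §3 is a form of Szegő's asymptotics for orthogonal polynomials, proved in the manner of Baxter's inequality [Ba]. Its exact case is the Bernstein–Szegő formula [Sz, §2.6].
- Formula (2) is the minor formula of [GT, Theorem 1].
- Orthogonal polynomials are used in [BDS, CFS] to reduce averages of characteristic polynomials to determinants of fixed size.
- In §5 we reprove Heine's formula [Sz, §2.2]. The product (8) is classical, and we read the moments from it as in [CJ].

## 2. Weyl's formulas

Write $z=\exp(\mathrm i\theta)$ with $-\pi<\theta<\pi$, and set
$$
z^s=\exp(\mathrm is\theta),\qquad x=z+z^{-1},\qquad \tilde F(z)=F(1/z).
$$
Inner products are those of $L^2(d\theta/2\pi)$. For $j\ge0$ let
$$
e_j=z^{j+a}+\eta z^{-j-a},
$$
except that $e_0=1$ for $\mathrm{SO}(2n)$.

Up to constants, these are the functions $\sin(j+1)\theta$, $\sin(j+\frac12)\theta$ and $\cos j\theta$. So they form an orthogonal basis of $\{F\in L^2:\tilde F=\eta F\}$, and $\|e_j\|_2^2=2$ for $j\ge1$. Write $[e_j]F$ for the coefficient of $e_j$ in $F$, and put
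$$
V_m=\operatorname{span}(e_0,\dots,e_{m-1}).
$$

The eigenvalues of $g\in G$ are $z_1^{\pm1},\dots,z_n^{\pm1}$, together with $1$ for $\mathrm{SO}(2n+1)$. Therefore
$$
\Phi(g)=\kappa\prod_{i=1}^n\sigma(z_i),\qquad \sigma=H\tilde H,
$$
where $\kappa=H(1)\neq0$ for $\mathrm{SO}(2n+1)$ and $\kappa=1$ otherwise.

Let $A_\gamma=\det(e_{n-i+\gamma_i}(z_j))_{i,j=1}^n$ and $A=A_\varnothing$. Since $e_j/e_0$ is a monic polynomial of degree $j$ in $x$, Vandermonde's formula gives
$$
A(z_1,\dots,z_n)=\prod_ie_0(z_i)\prod_{i<j}(x_i-x_j). \tag{1}
$$

We use Weyl's two formulas [We, Ch. VII] in the following form.

- The Haar average of a class function is its average over $(-\pi,\pi)^n$ with density proportional to $|A|^2$.
- If $\ell<n$, then $\chi_\gamma=A_\gamma/A$.

The $e_j$ are all real or all purely imaginary, so $\chi_\gamma|A|^2=\overline{A_\gamma}A$. Expanding both determinants and integrating (Andréief's identity) gives, for $\ell<n$,
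$$
\mathbb E[\chi_\gamma\Phi]
=\kappa\,\frac{n!\,\det\langle\sigma e_{n-j},e_{n-i+\gamma_i}\rangle}{n!\,\prod_i\|e_{n-i}\|_2^2}
=\kappa\det\big([e_{n-i+\gamma_i}](\sigma e_{n-j})\big)_{i,j=1}^n. \tag{2}
$$
The last step uses $\|e_{n-i+\gamma_i}\|_2=\|e_{n-i}\|_2$, which holds because $\gamma_n=0$.

## 3. The lemma

**Lemma.** *Let $m\ge1$ and $t\in\mathbb C$. Suppose that $P\in te_m+V_m$ and $\sigma P\perp V_m$. Write $\sigma P=\sum_{r\ge0}u_re_{m+r}$ and $u=\sum_{r\ge0}u_rz^r$. Then*
$$
\|u-tH\|_2\le\delta_m\|u\|_2 .
$$

*Proof.* The expansion of $\sigma P$ exists because $\sigma$ is bounded and $\tilde\sigma=\sigma$. It says that
$$
\sigma P=z^{m+a}u+\eta z^{-m-a}\tilde u. \tag{3}
$$
Multiplying by $z^{-m-a}q$ gives
$$
z^{-m-a}P\,\tilde H=qu+\eta z^{-2m-2a}q\tilde u .
$$
Apply the orthogonal projection $\Pi$ onto the nonnegative powers of $z$. The left side has no positive powers and has constant term $t$, while $qu$ has no negative powers. Hence
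$$
t-qu=\eta\,\Pi(z^{-2m-2a}q\tilde u).
$$
If $w$ is a polynomial of degree less than $2m+2a$, then $z^{-2m-2a}w\tilde u$ has only negative powers. So we may replace $q$ by $q-w$ on the right, and
$$
\|t-qu\|_2\le\|q-w\|_\infty\|u\|_2 .
$$
Since $tH-u=H(t-qu)$, the lemma follows. ∎

## 4. Proof of Theorem 1

Suppose that $m\ge1$ and $\delta_m<1$. Consider the map $V_m\to V_m$ that multiplies by $\sigma$ and then projects orthogonally onto $V_m$. If $P$ is in its kernel, the lemma with $t=0$ gives $u=0$, so $P=0$. Thus the determinant $D_m$ of this map is nonzero.

It follows that there is a $P_m\in e_m+V_m$ with $\sigma P_m\perp V_m$. Write
$$
\sigma P_m=\sum_{r\ge0}u^{(m)}_re_{m+r},\qquad u^{(m)}_r=0\ \text{ for } r<0.
$$
The lemma with $t=1$ gives $\|u-H\|_2\le\delta_m(\|u-H\|_2+\|H\|_2)$. Hence
$$
|u_r^{(m)}-h_r|\le\frac{\delta_m}{1-\delta_m}\|H\|_2\qquad\text{for all } r. \tag{4}
$$

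Now take $n>\ell$ so large that $\delta_{n-\ell}<1$. In each column $j\le\ell$ of (2), replace $e_{n-j}$ by $P_{n-j}$. This adds multiples of later columns, so the determinant is unchanged.

The $(i,j)$ entry for $j\le\ell$ becomes $u^{(n-j)}_{\gamma_i-i+j}$, which is zero when $i>\ell$. The matrix is now block triangular, and its lower right block has determinant $D_{n-\ell}$. By (4),
$$
\mathbb E[\chi_\gamma\Phi]
=\kappa D_{n-\ell}\det\big(u^{(n-j)}_{\gamma_i-i+j}\big)_{i,j=1}^\ell
=\kappa D_{n-\ell}\big(s_\gamma+O(\delta_{n-\ell})\big). \tag{5}
$$

The same computation applies to the empty partition, keeping the same $\ell$. Since $\det(h_{j-i})=1$, it gives
$$
\mathbb E[\Phi]=\kappa D_{n-\ell}\big(1+O(\delta_{n-\ell})\big). \tag{6}
$$
This is nonzero for large $n$. Dividing (5) by (6) proves the theorem. ∎

## 5. Proof of Theorem 2

The case $k=0$ is trivial. For $1\le k<N$ and $y_1,\dots,y_k\in(0,1)$, take
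$$
c_r=\frac{y_1^r+\dots+y_k^r}{r}.
$$
Then
$$
q(z)=\prod_{i=1}^k(1-y_iz),\qquad \Phi(g)=\prod_{i=1}^k\det(1-y_ig)^{-1}.
$$
Since $\deg q<N$, we have $\delta_n=0$. Write $Z_k=Z_k(y_1,\dots,y_k)=\mathbb E[\Phi]$, with $Z_0=1$.

**Step 1: the average characteristic polynomial.** Put
$$
P(z)=e_0(z)\,\mathbb E\Big[\Phi\prod_{i=1}^n(x-x_i)\Big]\ \in\ Z_ke_n+V_n .
$$
By (1), $\langle\sigma P,e_j\rangle$ is a constant multiple of
$$
\int A(z_0,z_1,\dots,z_n)\;\overline{e_j(z_0)A(z_1,\dots,z_n)}\;\prod_{i=0}^n\sigma(z_i)\,d\theta_i .
$$
If $j<n$, each term of the determinant $A(z_1,\dots,z_n)$ contains a factor $e_j(z_s)$ for some $s$. The corresponding integrand changes sign when $z_0$ and $z_s$ are exchanged, so its integral is zero. Thus $\sigma P\perp V_n$.

The lemma now gives $u=Z_kH$, and (3) becomes
$$
P=Z_k\,(z^{n+a}\tilde q+\eta z^{-n-a}q).
$$
Multiply by $\eta z^{n+a}$. We have $z(x-x_i)=(1-zz_i)(1-z/z_i)$, and $\eta z^ae_0$ equals $1-z^2$, $1-z$ and $1$ in the three cases respectively. Therefore
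$$
(1-z^2)^\epsilon\,\mathbb E[\Phi\det(1-zg)]=Z_k\big(q(z)+\eta z^Nq(1/z)\big). \tag{7}
$$
Both sides are polynomials in $z$, so (7) also holds off the unit circle.

**Step 2: the generating function.** Set $z=y_k$ in (7). On the left, one factor of $\Phi$ cancels. On the right, $q(1/y_k)=0$. So
$$
(1-y_k^2)^\epsilon Z_{k-1}=Z_k\prod_{i\le k}(1-y_iy_k).
$$
By induction on $k$,
$$
Z_k=\prod_i(1-y_i^2)^\epsilon\prod_{i\le j}(1-y_iy_j)^{-1}. \tag{8}
$$
Expand the logarithm of (8), using $\sum_{i\le j}(y_iy_j)^r=\frac12r^2c_r^2+rc_{2r}$ and $\sum_iy_i^{2r}=2rc_{2r}$. This gives
$$
\mathbb E\exp\sum_{r\ge1}c_r\operatorname{tr}(g^r)=\exp S,
\qquad S=\sum_{r\ge1}\Big(\frac{rc_r^2}{2}+(-1)^\epsilon c_{2r}\Big). \tag{9}
$$

**Step 3: the coefficients.** Both sides of (9) are convergent power series in $y_1,\dots,y_k$. Their homogeneous parts of degree $k$ are polynomials in $c_1,\dots,c_k$. The first $k$ power sums in $k$ variables are algebraically independent, so we may equate the coefficients of these polynomials. For $\lambda=(\lambda_1,\dots,\lambda_d)\vdash k$ we obtain
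$$
\mathbb E\prod_{i=1}^d\operatorname{tr}(g^{\lambda_i})
=\frac{\partial^d\exp S}{\partial c_{\lambda_1}\cdots\partial c_{\lambda_d}}\bigg|_{c=0}.
$$

Let $\pi$ be a permutation of cycle type $\lambda$, and label the $d$ derivatives by its cycles. Since $S$ is quadratic, the product rule expresses the right side as a weighted sum over the ways of splitting the set of cycles into

- pairs of cycles of equal length $r$, each of weight $r$, and
- single cycles of even length, each of weight $(-1)^\epsilon$.

The number of single cycles has the same parity as the total number of cycles of even length. So every term has the sign $\operatorname{sgn}(\lambda)^\epsilon$.

Finally, a matching preserved by $\pi$ is a fixed-point-free involution commuting with $\pi$. On each cycle it is determined by the image of one point. It either exchanges two cycles of equal length $r$, in one of $r$ ways, or acts on a cycle of even length as the half-turn. Hence the sum without signs is $M(\lambda)$. ∎

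## References

- [Ba] G. Baxter, *A norm inequality for a "finite-section" Wiener–Hopf equation*, Illinois J. Math. 7 (1963), 97–103.
- [BD] D. Bump and P. Diaconis, *Toeplitz minors*, J. Combin. Theory Ser. A 97 (2002), 252–271.
- [BDS] J. Baik, P. Deift and E. Strahov, *Products and ratios of characteristic polynomials of random Hermitian matrices*, arXiv:math-ph/0304016.
- [CFS] J. B. Conrey, P. J. Forrester and N. C. Snaith, *Averages of ratios of characteristic polynomials for the compact classical groups*, Int. Math. Res. Not. 2005, no. 7, 397–431.
- [CJ] K. Courteaut and K. Johansson, *Multivariate normal approximation for traces of orthogonal and symplectic matrices*, arXiv:2103.03791.
- [De] P.-O. Dehaye, *Averages over classical compact Lie groups and Weyl characters*, arXiv:math/0504399. Published as *Averages over classical Lie groups, twisted by characters*, J. Combin. Theory Ser. A 114 (2007).
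- [DS] P. Diaconis and M. Shahshahani, *On the eigenvalues of random matrices*, J. Appl. Probab. 31A (1994), 49–62.
- [EP] A. Entin and N. Pirani, *Moments of traces of random symplectic matrices and hyperelliptic L-functions*, arXiv:2409.04844.
- [GT] D. García-García and M. Tierz, *Matrix models for classical groups and Toeplitz±Hankel minors with applications to Chern–Simons theory and fermionic models*, arXiv:1901.08922.
- [HR] C. P. Hughes and Z. Rudnick, *Mock-Gaussian behaviour for linear statistics of classical compact groups*, arXiv:math/0206289.
- [Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- [Pe] L. Petrov, *A Borodin–Okounkov–Geronimo–Case identity for tilted Toeplitz minors*, arXiv:2605.24976.
- [PV] L. Pastur and V. Vasilchuk, *On the moments of traces of matrices of classical groups*, Comm. Math. Phys. 252 (2004), 149–166.
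- [St] M. Stolz, *On the Diaconis–Shahshahani method in random matrix theory*, J. Algebraic Combin. 22 (2005), 471–491.
- [Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
- [TW] C. A. Tracy and H. Widom, *On the limit of some Toeplitz-like determinants*, SIAM J. Matrix Anal. Appl. 23 (2002), 1194–1196.
- [We] H. Weyl, *The Classical Groups*, Princeton University Press, 1939.
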